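\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\rh}{\mathbb{H}(n,\boldsymbol{p})}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the normality criterion\\ for subgraph count in random hypergraphs
\footnotetext{2020 MS Classification: 05C65, 05C80, 60F05.\\
{\it Key words and phrases}: random hypergraph, subgraph count, Stein's method, Berry--Esseen bound.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

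\begin{document}
\maketitle

\begin{abstract}
A random hypergraph whose edge probabilities depend on the edge size is studied. Michalczuk, Nieradko and Serafin determined exactly when the number of copies of a fixed hypergraph in this model is asymptotically normal. We give a short proof of their theorem. Beyond basic probability, it uses only the textbook bounds on the solution of Stein's equation. The same argument improves their convergence rates in the Wasserstein and Kolmogorov distances.
\end{abstract}

\section{Introduction}

Let $\boldsymbol p=(p_1,\ldots,p_n)\in(0,1)^n$ be a vector that may depend on $n$. The random hypergraph $\rh$ is obtained by declaring each non-empty set $a\subseteq\{1,\ldots,n\}$ an edge with probability $p_{|a|}$, independently of the other sets. Fix a hypergraph $H$ with at least one edge. We write $Z_H^n$ for the number of its (not necessarily induced) copies in $\rh$, and ask when $\widetilde Z_H^n=(Z_H^n-\E[Z_H^n])/\sqrt{\Var[Z_H^n]}$ converges in distribution to a standard normal variable $\cN$.

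For the random graph $\mathbb G(n,p)$ the answer is due to Ruci\'nski \cite{Ruc}. A convergence rate for smooth test functions was found in \cite{BKR}, and the same rate for the Kolmogorov distance in \cite{PS20}; further proofs of the latter appear in \cite{ER,ERTZ}. Uniform hypergraphs were treated by de Jong \cite{dJ}. The general model is harder, because edges of one size may be rare while edges of another size are almost all present. It was settled by Michalczuk, Nieradko and Serafin, who gave necessary and sufficient conditions \cite[Theorem 3.2]{MNS} together with convergence rates \cite[Theorem 3.3]{MNS}.

Their proof is the only one we know of. It starts from the Hoeffding decomposition and estimates the three contraction sums in a general Berry--Esseen theorem from \cite{PS22}. The resulting bound need not tend to zero under the conditions of the theorem. The hypergraph $H$ is therefore split according to how close its edge probabilities are to one, the pieces are recombined by separate inequalities for the distances, and the splitting level is optimized. Necessity takes a second splitting, the Lindeberg--Feller theorem, and the sufficiency part.

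In this article we prove both results without any of these steps. For sufficiency we apply Stein's equation once, to the whole count. All error terms are controlled by one counting estimate (Lemma \ref{lem:count}), valid for all $\boldsymbol p$. The splitting of $H$ is replaced by the observation that the remainder has two bounds, and the better one may be chosen for each edge size. This also gives sharper rates. For necessity we condition on the number of absent edges of one size and apply Jensen's inequality. The fourth moment results of \cite{MNS} for the homogeneous model are not considered here.

Several ingredients are borrowed. The martingale (Clark--Ocone) representation was combined with Stein's method in \cite{PT}, see also \cite{Dob}. The use of monotonicity to reach the Kolmogorov distance comes from Shao and Zhang \cite{SZ}. It was applied to subgraph count in $\mathbb G(n,p)$ in \cite{ERTZ}, which is the closest work in method. Our Lemma \ref{lem:stein} is a variant of the bounds in \cite{Dob,ERTZ} with a Lindeberg-type truncation. Summing over copies one at a time goes back to \cite{Ruc,BKR}. Finally, the variance estimate and the argument for the first necessary condition are taken from \cite{MNS}. We include proofs of all of these.

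Section 2 contains the counting estimates and the martingale decomposition. The results are stated in Section 3. We prove the convergence rate in Section 4 and the criterion in Section 5.

\section{Preliminaries}

\subsection{Basic estimates in the model $\rh$}

Put $q_k=1-p_k$, and abbreviate $p_a=p_{|a|}$, $q_a=q_{|a|}$ for an edge $a$. For a hypergraph $F$ with $v_F$ vertices and $e_F$ edges, let $P_F$ and $Q_F$ be the products of $p_a$ and of $q_a$ over its edges. Let $K$ be the set of edge sizes of $H$, and define
\[
\Phi=\min_{F\subseteq H:\,e_F\ge1}n^{v_F}P_F,\qquad
\Delta=\max_{F\subseteq H:\,e_F\ge1}\frac{Q_F}{n^{v_F}P_F},\qquad
\rho_k=\Delta\vee n^{-k}\quad(k\in K).
\]
We write $x\lesssim y$ if $x\le Cy$ for all $n\ge v_H$, with $C$ depending only on $H$, and $x\approx y$ if $x\lesssim y\lesssim x$.

Deleting the isolated vertices of $H$ divides $Z_H^n$ by a deterministic factor and changes neither $\Phi$ nor $\Delta$. We therefore assume there are none, and identify hypergraphs with their edge sets. In particular, unions and intersections refer to edges, and $v_S$ is the number of vertices covered by an edge set $S$. The letters $A,B,A',B'$ always run over the copies of $H$ in the complete hypergraph on $\{1,\ldots,n\}$.

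Let $\kappa(S)$ be the number of copies containing an edge set $S$. If $S$ is isomorphic to a subhypergraph of $H$, then $\kappa(S)\approx n^{v_H-v_S}$, and otherwise $\kappa(S)=0$. Thus $\mu:=\E[Z_H^n]\approx n^{v_H}P_H$. Moreover, multiplying out $1/p_a=1+q_a/p_a$ gives, for every edge set $F$,
\begin{equation}\label{eq:expand}
\frac1{P_F}=1+\sum_{\emptyset\ne S\subseteq F}\frac{Q_S}{P_S}.
\end{equation}
Since there are $\approx n^{v_F}$ edge sets isomorphic to a given $F\subseteq H$, it follows that
\begin{equation}\label{eq:var}
\sigma^2:=\Var[Z_H^n]=P_H^2\sum_{A,B}\Big(\frac1{P_{A\cap B}}-1\Big)
=P_H^2\sum_{S\ne\emptyset}\kappa(S)^2\,\frac{Q_S}{P_S}\approx\mu^2\Delta.
\end{equation}

The next lemma says that attaching one more copy along an edge of size $k$ costs a factor of order at most $\mu\rho_k$.

\begin{lemma}\label{lem:count}
We have $q_k\rho_k\le\Delta$ for $k\in K$, and $\max_{k\in K}\rho_k\approx1/\Phi$. Furthermore, if $G$ is a union of at most three copies of $H$ and $a\in G$, then
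\begin{equation}\label{eq:attach}
\sum_{A\ni a}P_{G\cup A}\lesssim\mu\rho_{|a|}\,P_G.
\end{equation}
\end{lemma}

\begin{proof}
Taking a single edge of size $k$ as $F$ shows that $q_kn^{-k}\le\Delta$ and $\Phi\le n^k$. Clearly also $\Delta\le1/\Phi$. Hence $q_k\rho_k\le\Delta$ and $\rho_k\le1/\Phi$. If $F\subseteq H$ contains an edge of size $k$, then \eqref{eq:expand} and the inequalities $v_F\ge k$, $v_F\ge v_S$ yield
\begin{equation}\label{eq:rho}
\frac1{n^{v_F}P_F}\le n^{-k}+2^{e_H}\Delta\lesssim\rho_k.
\end{equation}
This gives $1/\Phi\lesssim\max_k\rho_k$. To get \eqref{eq:attach}, group the copies $A$ by the set $S=A\cap G$. It contains $a$ and takes boundedly many values. By \eqref{eq:rho}, each non-empty group contributes at most
\[
\kappa(S)\frac{P_GP_H}{P_S}\approx\frac{\mu P_G}{n^{v_S}P_S}\lesssim\mu\rho_{|a|}P_G.\qedhere
\]
\end{proof}

\subsection{Martingale decomposition}

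Let $X_a$ be the indicator that the edge $a$ is present, so that
\[
W:=\widetilde Z_H^n=\frac1\sigma\sum_A\Big(\prod_{c\in A}X_c-\prod_{c\in A}p_c\Big).
\]
Fix a linear order of all possible edges. Telescoping each difference of products, we get
\begin{equation}\label{eq:mart}
W=\sum_a(X_a-p_a)U_a,\qquad
U_a=\frac1\sigma\sum_{A\ni a}\ \prod_{c\in A,\,c<a}X_c\prod_{c\in A,\,c>a}p_c.
\end{equation}
Let $W_a^0$ and $W_a^1$ be the values of $W$ with $X_a$ set to $0$ and to $1$. Their difference is
\begin{equation}\label{eq:D}
D_a:=W_a^1-W_a^0=\frac1\sigma\sum_{B\ni a}\ \prod_{c\in B\setminus\{a\}}X_c.
\end{equation}
Both $U_a$ and $D_a$ are non-negative functions of $(X_c)_{c\ne a}$. If $V$ is any function of $(X_c)_{c\ne a}$ and $\varphi$ is any real function, then averaging over $X_a$ gives
\begin{equation}\label{eq:ibp}
\E\big[(X_a-p_a)V\varphi(W)\big]=p_aq_a\,\E\big[V\big(\varphi(W_a^1)-\varphi(W_a^0)\big)\big].
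\end{equation}

\section{Main results}

For $k\in K$ we set
\[
\lambda_k=n^kq_k,\qquad\tau_k=\frac{n^{-k}q_k}{\Delta}.
\]
Up to a constant factor, $\lambda_k$ is the expected number of absent edges of size $k$. Lemma \ref{lem:count} shows that $\tau_k\le1$. In this notation the criterion of Michalczuk, Nieradko and Serafin reads as follows.

\begin{theorem}[{\cite[Theorem 3.2]{MNS}}]\label{thm:iff}
For any hypergraph $H$ with at least one edge, $\widetilde Z_H^n\overset{d}{\to}\cN$ if and only if
\[
\Phi\to\infty\qquad\text{and}\qquad\lambda_k+\frac1{\tau_k}\to\infty\quad\text{for every }k\in K.
\]
\end{theorem}

We obtain sufficiency from a quantitative bound. The Wasserstein distance $d_W(W,\cN)$ is the supremum of $|\E[h(W)]-\E[h(\cN)]|$ over $1$-Lipschitz functions $h$. The Kolmogorov distance $d_K(W,\cN)$ is the same supremum over the functions $h=\I_{(-\infty,z]}$. We put $d_{W/K}=d_W\vee d_K$.

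\begin{theorem}\label{thm:rate}
For any hypergraph $H$ with at least one edge,
\[
d_{W/K}(\widetilde Z_H^n,\cN)\lesssim\Phi^{-1/2}+\sum_{k\in K}\tau_k\big(1\wedge\lambda_k^{-1/2}\big).
\]
\end{theorem}

\begin{remark}
The general bounds of \cite[Theorem 3.3]{MNS} are
\[
d_W\lesssim\Phi^{-1/4}+\sum_{k\in K}\big(\tau_k^{1/2}\wedge\lambda_k^{-1/2}\big),\qquad
d_K\lesssim\Phi^{-1/5}+\sum_{k\in K}\big(\tau_k^{1/3}\wedge\lambda_k^{-1/2}\big).
\]
For $\Phi\ge1$ they follow from Theorem \ref{thm:rate}, because $\tau_k\le1$. For $\Phi<1$ they are trivial, because $d_{W/K}\le2$. Since $\lambda_k\ge q_k\Phi$, Theorem \ref{thm:rate} also gives
\[
d_{W/K}(\widetilde Z_H^n,\cN)\lesssim\Big(\Phi\min_{k\in K}q_k\Big)^{-1/2}.
\]
This contains the remaining assertion of \cite[Theorem 3.3]{MNS}, namely the rate $\Phi^{-1/2}$ for probabilities bounded away from one. It also contains the rate $((1-p)\Phi)^{-1/2}$ known for the homogeneous model \cite[Theorem 3.6]{MNS} and for $\mathbb G(n,p)$ \cite{BKR,PS20}.
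\end{remark}

\begin{example}
As in \cite[Example 4.1]{MNS}, let $H$ have the edges $\{1\}$ and $\{1,2\}$, and let $q_1=n^{-3}$, $q_2=n^{-1}$. The rates obtained there are $n^{-1/4}$ for $d_W$ and $n^{-1/5}$ for $d_K$. We have $\Phi\approx n$, $\Delta\approx n^{-3}$, $\tau_1\approx n^{-1}$ and $\lambda_2=n$, so Theorem \ref{thm:rate} gives $n^{-1/2}$ for both. This is the exact order of $d_K$, since $Z_H^n$ is integer-valued and $\sigma^2\approx n$.
\end{example}

\section{Bounds for distances}

We quote the standard properties of Stein's equation \cite[Lemmas 2.2--2.4]{CGS}. If $h$ is $1$-Lipschitz or $h=\I_{(-\infty,z]}$, then
\begin{equation}\label{eq:stein}
f'(x)-xf(x)=h(x)-\E[h(\cN)]
\end{equation}
has an absolutely continuous solution with $|f'|\le1$. In the first case $f'$ is $2$-Lipschitz. In the second case, where $f'(z)$ is defined by \eqref{eq:stein}, the function $xf(x)$ is non-decreasing and $|xf(x)|\le1$.

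Put $g(x)=2x$ in the first case and $g(x)=xf(x)-h(x)$ in the second. In both cases $g$ is non-decreasing, and
\begin{equation}\label{eq:g}
|f'(x)-f'(y)|\le|g(x)-g(y)|,\qquad\E[g(W)^2]\le4.
\end{equation}
This lets us treat the two distances together. For $k\in K$ define
\[
T_k=\sum_{|a|=k}p_aq_aU_aD_a,\qquad L_k=\sum_{|a|=k}(X_a-p_a)U_aD_a.
\]

\begin{lemma}\label{lem:stein}
We have
\[
d_{W/K}(W,\cN)\le\sum_{k\in K}\sqrt{\Var[T_k]}+2\sum_{k\in K}\Big(\E[T_k]\wedge\sqrt{\E[L_k^2]}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mart} and \eqref{eq:ibp},
\[
\E[Wf(W)]=\sum_ap_aq_a\,\E\Big[U_a\int_{W_a^0}^{W_a^1}f'(t)\,dt\Big].
\]
The same identity for the function $x\mapsto x$ gives $\sum_k\E[T_k]=1$. Hence
\[
\E[Wf(W)-f'(W)]=\sum_{k\in K}\E\big[(T_k-\E[T_k])f'(W)\big]+\sum_{k\in K}R_k,
\]
where
\[
R_k=\sum_{|a|=k}p_aq_a\,\E\Big[U_a\int_{W_a^0}^{W_a^1}\big(f'(t)-f'(W)\big)\,dt\Big].
\]
As $|f'|\le1$, the terms of the first sum are at most $\sqrt{\Var[T_k]}$ in absolute value, and $|R_k|\le2\E[T_k]$. For the second bound on $R_k$, note that both $t$ and $W$ lie in $[W_a^0,W_a^1]$. By \eqref{eq:g}, and by \eqref{eq:ibp} with $V=U_aD_a$,
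\[
|R_k|\le\sum_{|a|=k}p_aq_a\,\E\big[U_aD_a\big(g(W_a^1)-g(W_a^0)\big)\big]=\E[L_k\,g(W)]\le2\sqrt{\E[L_k^2]}.
\]
In view of \eqref{eq:stein}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:moments}
For every $k\in K$,
\[
\E[T_k]\lesssim\frac{q_k\rho_k}{\Delta},\qquad
\Var[T_k]\lesssim\frac1\Phi,\qquad
\E[L_k^2]\lesssim\frac1\Phi+\frac{q_k\rho_k^3}{\Delta^2}.
\]
\end{lemma}

\begin{proof}
Write $p=p_k$ and $q=q_k$. Let $\alpha=(a,A,B)$ run over the triples with $|a|=k$ and $a\in A\cap B$. By \eqref{eq:mart} and \eqref{eq:D},
\[
\sigma^2T_k=\sum_\alpha pq\,Y_\alpha,\qquad\sigma^2L_k=\sum_\alpha(X_a-p)Y_\alpha,
\]
where $Y_\alpha$ is a product of factors $X_c$ and $p_c$ with $c\in(A\cup B)\setminus\{a\}$, in which every such $c$ occurs at least once. For a second triple $\alpha'=(a',A',B')$ put $G=A\cup B\cup A'\cup B'$. Then
\begin{equation}\label{eq:terms}
\begin{aligned}
\E[pq\,Y_\alpha]&\le q\,P_{A\cup B},\\
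\E[pq\,Y_\alpha\cdot pq\,Y_{\alpha'}]&\le q^2P_G,\\
\E[(X_a-p)Y_\alpha\cdot(X_{a'}-p)Y_{\alpha'}]&\le\big(q^2+q\,\I_{\{a=a'\}}\big)P_G.
\end{aligned}
\end{equation}
Indeed, each expectation factorizes over the edges, and $0\le\E[X_c^ip_c^j]\le p_c$ whenever $i+j\ge1$. This gives the first two lines. In the third line, if $a\ne a'$, each of these two edges contributes a factor of the form $\E[(X_a-p)X_a^ip^j]\in[0,pq]$. If $a=a'$, this edge contributes $\E[(X_a-p)^2]=pq$.

Write $\alpha\sim\alpha'$ if $A\cup B$ and $A'\cup B'$ share an edge. We claim that
\begin{equation}\label{eq:sums}
\sum_\alpha P_{A\cup B}\lesssim\mu^2\rho_k,\qquad
\sum_{\alpha,\alpha':\,a=a'}P_G\lesssim\mu^4\rho_k^3,\qquad
\sum_{\alpha\sim\alpha'}P_G\lesssim\frac{\mu^4\rho_k^2}{\Phi}.
\end{equation}
Start from $\sum_AP_A=\mu$ and attach the other copies one at a time by \eqref{eq:attach}. At each step there are boundedly many choices for the edge of attachment. In the first two sums every further copy is attached along $a$ and gives a factor $\mu\rho_k$. In the third sum we may assume, by the symmetry between $A'$ and $B'$, that $A'$ contains an edge $c\in A\cup B$. We attach $B$ along $a$, then $A'$ along $c$, and then $B'$ along $a'$. The factors are $\mu\rho_k$, $\mu\rho_{|c|}\lesssim\mu/\Phi$ and $\mu\rho_k$, which proves \eqref{eq:sums}.

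Unless $\alpha\sim\alpha'$, the summands indexed by $\alpha$ and $\alpha'$ are independent. The summands of $T_k$ are non-negative, so their covariances do not exceed the expectations of their products. The summands of $L_k$ are centred. Therefore \eqref{eq:terms} and \eqref{eq:sums} give
\[
\sigma^2\,\E[T_k]\lesssim q\mu^2\rho_k,\qquad
\sigma^4\Var[T_k]\lesssim\frac{q^2\mu^4\rho_k^2}{\Phi},\qquad
\sigma^4\,\E[L_k^2]\lesssim\frac{q^2\mu^4\rho_k^2}{\Phi}+q\mu^4\rho_k^3.
\]
It remains to use $\sigma^2\approx\mu^2\Delta$ and $q\rho_k\le\Delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
Lemmas \ref{lem:stein} and \ref{lem:moments} yield
\[
d_{W/K}(W,\cN)\lesssim\Phi^{-1/2}+\sum_{k\in K}\bigg(\frac{q_k\rho_k}{\Delta}\wedge\frac{\sqrt{q_k\rho_k^3}}{\Delta}\bigg).
\]
If $\rho_k=\Delta$, the $k$-th term is at most $\sqrt\Delta\le\Phi^{-1/2}$. If $\rho_k=n^{-k}$, it equals $\tau_k(1\wedge\lambda_k^{-1/2})$.
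\end{proof}

\section{Necessary and sufficient conditions}

If the second condition of Theorem \ref{thm:iff} fails, then a few absent edges move $W$ far to the left. We show that this happens too often for a normal limit.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:iff}}]
($\Longleftarrow$) Since $\tau_k\le1$, we have $\tau_k(1\wedge\lambda_k^{-1/2})\le\tau_k\wedge\lambda_k^{-1/2}$. Under the two conditions, the bound in Theorem \ref{thm:rate} thus tends to zero.

($\Longrightarrow$) Assume $W\overset{d}{\to}\cN$. Since $W\ge-\mu/\sigma$ and $\cN$ is unbounded below, $\mu/\sigma\to\infty$. Hence $\Delta\to0$ by \eqref{eq:var}, and Lemma \ref{lem:count} gives $1/\Phi\lesssim\Delta\vee n^{-1}\to0$.

Suppose that the second condition fails for some $k\in K$. Let $N=\binom nk$, let $M$ be the number of absent edges of size $k$, and let $\nu=\E[M]=Nq_k\approx\lambda_k$. Pass to a subsequence along which $\tau_k$ is bounded away from zero and $\nu\to\ell\in[0,\infty)$.

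Fix an integer $m>\ell$ and let $n$ be large. Given $M=m$, the absent edges of size $k$ form a uniformly random $m$-element set. If $H$ has $r\ge1$ edges of size $k$, this set misses a given copy with probability at most $(1-m/N)^r$, as against $p_k^r=(1-\nu/N)^r$ without conditioning. Edges of other sizes are unaffected, so
\[
\E[Z_H^n\mid M=m]\le\mu\Big(\frac{N-m}{N-\nu}\Big)^r\le\mu\Big(1-\frac{m-\nu}{N}\Big).
\]
By \eqref{eq:var} we have $\mu/(\sigma N)\approx\sqrt{\tau_k/\nu}$. Thus, for some $\delta>0$ independent of $m$ and $n$,
\begin{equation}\label{eq:shift}
\E[-W\mid M=m]\ge\delta\,\frac{m-\nu}{\sqrt\nu}.
\end{equation}

For $t\ge0$ consider the convex function $\psi_t(x)=(-x-t)_+^2$. The function $x^2-\psi_t(x)$ is continuous and non-negative, and $\E[W^2]=\E[\cN^2]$. Fatou's lemma therefore gives
\[
\limsup_n\E[\psi_t(W)]\le\E[\psi_t(\cN)]=\frac1{\sqrt{2\pi}}\int_0^\infty u^2e^{-(u+t)^2/2}\,du\le e^{-t^2/2}.
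\]
Applying Jensen's inequality on the event $\{M=m\}$ and using \eqref{eq:shift}, we obtain
\begin{equation}\label{eq:tail}
\limsup_n\ \P(M=m)\Big(\delta\,\frac{m-\nu}{\sqrt\nu}-t\Big)_+^2\le e^{-t^2/2}
\qquad\text{for all }m>\ell,\ t\ge0.
\end{equation}

If $\ell=0$, take $m=1$. Then $\P(M=1)/\nu\to1$, so \eqref{eq:tail} reads $\delta^2\le e^{-t^2/2}$, which is false for large $t$. If $\ell>0$, then $M$ converges to the Poisson distribution with mean $\ell$. For large $m$ take $t=\delta(m-\ell)/\sqrt\ell-1$, so that \eqref{eq:tail} reads $e^{-\ell}\ell^m/m!\le e^{-t^2/2}$. This too is false for large $m$, because $\log m!\le m\log m$ while $t$ grows linearly in $m$. The contradiction proves the second condition.
\end{proof}

\end{document}
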